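\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=.9in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Dn}{\mathrm{Down}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}

\title{Hitting Every Note: Subset Selection for All Order Statistics of Regular Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how to choose $k$ of $n$ independent random variables so as to maximize a non-negative combination of their expected order statistics. This is the problem of choosing bidders to maximize revenue in a second price, multi-unit or position auction. In general, already the second largest value is as hard to approximate as Densest $k$-Subgraph. The known positive result for it is a $1000$-approximation for monotone hazard rate (MHR) distributions.

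We give a randomized PTAS for \emph{every} non-negative combination of order statistics when the distributions are regular, the standard assumption of auction theory. We then locate the point where tractability ends for the second largest value. If the odds of exceeding $t$ decay at least like $t^{-\alpha}$ with $\alpha>1/2$, there is an efficient PTAS. For every $\alpha<1/2$, the problem is equivalent to weighted Densest $k$-Subgraph up to constant factors. Unless $\mathrm{P}=\mathrm{NP}$, there is no FPTAS, even for MHR distributions.
\end{abstract}

\section{Introduction}

We are given $n$ independent random variables and weights $w_1,\dots,w_k\ge0$. We must pick a set $S$ of $k$ variables to maximize
\[
F(S)=\sum_{\ell=1}^k w_\ell\,\E[X_{(\ell)}(S)],
\]
where $X_{(\ell)}(S)$ is the $\ell$-th largest value in $S$. The problem arises whenever a platform can admit only $k$ candidates to its final stage.

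\begin{description}[style=unboxed,leftmargin=0cm]
\item[Second price and multi-unit auctions] The uniform price auction for $\ell$ units earns $\ell X_{(\ell+1)}$. For $\ell=1$ this is the second price auction.
\item[Position auctions] Suppose the ad slots have click rates $\theta_1\ge\theta_2\ge\cdots$. Welfare is $\sum_\ell\theta_\ell X_{(\ell)}$. The VCG mechanism earns $\sum_\ell \ell(\theta_\ell-\theta_{\ell+1})X_{(\ell+1)}$, and so does the lowest envy-free equilibrium of the generalized second price auction \cite{EOS07,Var07}. Every non-negative mixture of welfare and revenue has the form $F$.
\item[Quorums] If a task needs $\ell$ team members to succeed, the team performs at the level of its $\ell$-th best member.
\end{description}

When the weights are non-increasing, $F$ is submodular and has a PTAS for arbitrary distributions \cite{GXZ24}. Revenue has $w_1=0$ and behaves differently, because bidders become complements. Mehta, Nadav, Psomas and Rubinstein \cite{MNPR20} reduced Densest $k$-Subgraph to the second largest value. They also showed that for MHR variables, ranking by a single quantile gives a $1000$-approximation. Later work on revenue changed the auction, either by optimizing a reserve price \cite{BGLT23} or by running Myerson's auction. Gravin, Xu and Zhou \cite{GXZ24} set aside the revenue of VCG position auctions because of this hardness result.

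So the auctions listed above fall between a constant factor for very light tails and hardness for arbitrary ones. To our knowledge, no constant factor was known for the second largest value of regular variables, and no PTAS was known for MHR variables.

\subsubsection*{Our contribution}

\paragraph{A PTAS for all order statistics}
For regular variables we give a randomized PTAS for $F$ (Theorem~\ref{thm:ptas}). There is no restriction on the weights, on $k$, or on the spread of the variables' magnitudes. In particular, bidder selection for revenue has a PTAS in every position auction with regular bidders.

\paragraph{A sharp threshold for the second largest value}
Call a variable \emph{$\alpha$-decaying} if its odds of exceeding $t$ fall at least as fast as $t^{-\alpha}$ (Definition~\ref{def:decay}). Regular variables are $1$-decaying. For every $\alpha>1/2$ we give an efficient PTAS for the second largest value (Theorem~\ref{thm:half}). This includes truncations of distributions with infinite mean. For every $\alpha<1/2$ the problem is equivalent to weighted Densest $k$-Subgraph (Theorem~\ref{thm:dks}). The equivalence also gives an $O(n^{1/4+\eps})$-approximation for arbitrary distributions.

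\paragraph{Limits on faster and simpler algorithms}
There is no FPTAS for MHR variables unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:fptas}). For regular variables, no score-based rule has a bounded approximation ratio (Observation~\ref{obs:score}).

\medskip
Our schemes classify the problem and are not practical, since their dependence on $\eps$ is very large. We do not settle the boundary case $\alpha=1/2$, or general weights for $1/2<\alpha<1$.

\subsubsection*{Additional related work}
The expected maximum was studied in \cite{GGM10,KR18}, and approximation schemes for it appear in \cite{CHL16,MNPR20,SS21}. The $1$-decaying variables are the \emph{quasi-regular} variables of Feng and Jin \cite{FJ24}, who showed that the class is closed under order statistics. Cai and Daskalakis \cite{CD15} used tail bounds for regular variables to obtain approximation schemes for pricing.

We borrow several standard tools: shifting \cite{HM85}, guessing how the optimum is split among logarithmically many parts \cite{CK05}, dependent rounding \cite{Sri01}, and the split of Bernoulli sums into small and large variance \cite{DP15}. Poisson approximation was applied to bidder selection in \cite{GXZ24}. The relaxation there is concave. Here concavity fails, and the exact number of high bidders matters.

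\section{Model}\label{sec:model}

The variables $X_1,\dots,X_n$ are independent and take values in $[0,H]$. We access them through an oracle that returns the rational number $q_i(t)=\Pr[X_i>t]$ for rational $t$. The \emph{scale} $m_i$ is the least power of $2$ with $q_i(m_i)\le1/2$. We normalize so that every $m_i\ge1$. Polynomial time means polynomial in $n$, $\log H$, and the bit lengths of the weights and oracle answers. We write $\opt=\max_{|S|=k}F(S)$.

\begin{definition}\label{def:decay}
Let $r_i(t)=q_i(t)/(1-q_i(t))\in[0,\infty]$. The variable $X_i$ is \emph{$\alpha$-decaying} if $t^\alpha r_i(t)$ is non-increasing on $t>0$.
\end{definition}

A variable is \emph{regular} if its revenue curve $R$, the revenue of a posted price as a function of the sale probability $u$, is concave. MHR variables are regular. For a regular variable $R(u)/(1-u)$ is non-decreasing, and it equals $t\,r_i(t)$ at $u=q_i(t)$. So regular variables are $1$-decaying. Definition~\ref{def:decay} is preserved by scaling and by replacing $X_i$ with $\min\{X_i,c\}$. For $1$-decaying variables, comparing $r_i(t)$ with $r_i(m_i)\le1$ and $r_i(m_i/2)>1$ gives
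\begin{equation}\label{eq:scale}
q_i(t)\le m_i/t,\qquad 1-q_i(t)\le 2t/m_i\qquad\text{for all }t>0.
\end{equation}

For a set $S$, let $N_S(t)=|\{i\in S:X_i>t\}|$ and $p_\ell(t)=\Pr[N_S(t)\ge\ell]$. Put
\[
V_\ell=\E[X_{(\ell)}(S)]=\int_0^\infty p_\ell(t)\,dt,\qquad \tau_\ell=\min\{t:p_\ell(t)\le1/2\}.
\]
Then $V_\ell\ge\tau_\ell/2$. With $W(h)=w_1+\dots+w_h$ and $\Phi_t(S)=\E[W(N_S(t))]=\sum_\ell w_\ell p_\ell(t)$, we have $F(S)=\int_0^\infty\Phi_t(S)\,dt$. In the proofs, $1/\eps$ is an integer that is at least $20$, and $O_\eps(\cdot)$ hides constants that depend on $\eps$.

\section{A PTAS for All Order Statistics}\label{sec:ptas}

\begin{theorem}\label{thm:ptas}
For every fixed $\eps>0$ there is a randomized polynomial time algorithm with the following guarantee. Given $1$-decaying (for example, regular) variables, an integer $k$ and any weights $w_1,\dots,w_k\ge0$, it outputs $k$ variables with $F(S)\ge(1-\eps)\opt$, with probability at least $2/3$.
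\end{theorem}

We first control the tails of order statistics. We then reduce to variables of comparable scale, and solve that case with linear programs. The lemmas are proved in Appendix~\ref{app:ptas}.

\subsection{Tails of order statistics}

The tail of $X_{(\ell)}$ may decay as slowly as $1/t$, so $V_\ell$ can be spread over very many magnitudes. This happens only between $\tau_\ell$ and $\tau_{\ell-1}$. Above $\tau_{\ell-1}$ two unlikely events are needed, and the tail decays like $1/t^2$.

\begin{lemma}\label{lem:tails}
Let $S$ consist of $k$ variables that are $1$-decaying, with scales $m_{(1)}\ge\dots\ge m_{(k)}$.
\begin{enumerate}[label=(\alph*),nosep]
\item $p_\ell(t)\le\tau_\ell/t$ and $1-p_\ell(t)\le t/\tau_\ell$ for all $t>0$.
\item If $\ell\ge2$ and $c\ge\tau_{\ell-1}$, then $\int_c^\infty p_\ell\le2(\tau_{\ell-1}/c)V_\ell$.
\item If $\ell\ge2$ and $c>\tau_\ell$, then $\int_c^\infty p_\ell\le 4V_\ell\,\dfrac{2+\max\{0,\ln(\tau_{\ell-1}/c)\}}{\ln(c/\tau_\ell)}$.
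\item $m_{(\ell)}/(4k)\le\tau_\ell\le2k\,m_{(\ell)}$.
\end{enumerate}
\end{lemma}

The lemma does not use the bound $H$. So for revenue objectives ($w_1=0$), Theorem~\ref{thm:ptas} also covers unbounded variables. By (b) and (d), capping them at $2k\max_im_i/\eps$ loses at most a $2\eps$ fraction of $F(S)$.

\subsection{Reduction to comparable scales}

Order the variables so that $m_1\ge\dots\ge m_n$. Put $c_0=H$ and $c_i=\eps m_i/(2k)$ for $i\ge1$. A \emph{chain} consists of indices $0=i_0<i_1<\dots<i_J$ and non-empty sets $A_j\subseteq\{i_{j-1}+1,\dots,i_j\}$ of total size $k$. With $h_j=|A_1|+\dots+|A_j|$, its \emph{value} is
\begin{equation}\label{eq:chain}
\sum_{j=1}^J\ \sum_{s=1}^{|A_j|}w_{h_{j-1}+s}\,\E\big[\min\{X_{(s)}(A_j),c_{i_{j-1}}\}\big].
\end{equation}
The chain is \emph{$\rho$-narrow} if $m_i\le\rho\, m_{i_j}$ for all $j$ and all $i\in A_j$.

\begin{lemma}\label{lem:chain}
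For every chain, $F(\bigcup_jA_j)$ is at least $1-\eps$ times its value. For some $\rho=(k(1+\ln H))^{O_\eps(1)}$, there is a $\rho$-narrow chain of value at least $(1-O(\eps))\opt$.
\end{lemma}

\subsection{Selection among comparable scales}

\begin{lemma}\label{lem:narrow}
Suppose the variables are $1$-decaying and their scales lie in $[1,\rho]$. Then a set with $F(S)\ge(1-O(\eps))\opt$ can be found, with probability at least $1/2$, in time $(k\rho)^{O_\eps(1)}$ times a polynomial.
\end{lemma}

Here only $T=O_\eps(\log k\rho)$ thresholds need individual attention, so we can afford to guess a constant number of bits for each. We cannot afford to guess how many selected variables exceed each threshold, and the weights may be sensitive to the exact count. Instead we guess the threshold's contribution to the objective and the \emph{fluctuation} of $N_S(t)$. Together these determine a count that is large enough.

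There are three kinds of threshold. If the variance of $N_S(t)$ is large, lowering $t$ slightly raises the mean by much more than a standard deviation, so only the mean matters. If the variance is bounded, the fluctuation has a description of constant size. Deep inside $(\tau_\ell,\tau_{\ell-1})$, a rare event may carry much of the value. We guess its probability to relative precision, and monotonicity makes this cost a constant number of bits per threshold on average. All the resulting requirements are linear. The counts that must survive rounding form a laminar family.

\subsection{Putting everything together}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
We run a dynamic program over pairs $(i,h)$, which stand for $(i_j,h_j)$. A transition from $(i,h)$ to $(i',h')$ selects $h'-h$ variables from $\{u: i<u\le i',\ m_u\le\rho\, m_{i'}\}$. It seeks to maximize the corresponding inner sum of \eqref{eq:chain}.

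This is an instance of our problem with variables $\min\{X_u,c_i\}$ and weights $w_{h+1},\dots,w_{h'}$. After rescaling, Lemma~\ref{lem:narrow} applies. The value of any given set can be computed to within $1\pm\eps$ by summing over a geometric grid of thresholds. Hence we can repeat each call and keep the best answer, so that all calls succeed with probability at least $2/3$.

The best path from $(0,0)$ to a pair $(i,k)$ then gives a chain whose value is within $1-O(\eps)$ of that of the best $\rho$-narrow chain. Apply Lemma~\ref{lem:chain} and rescale $\eps$.
\end{proof}

\section{Heavier Tails for Expected Second Largest Value}\label{sec:half}

In this section and the next, $F(S)=\E[X_{(2)}(S)]$.

\begin{theorem}\label{thm:half}
Fix $\alpha>1/2$. For $\alpha$-decaying variables, a randomized algorithm finds a set with $F(S)\ge(1-\eps)\opt$, with probability at least $2/3$, in time $C(\alpha,\eps)$ times a polynomial that does not depend on $\eps$.
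\end{theorem}

Far above $\tau_2$, all but one of the selected variables are unlikely to exceed the threshold. Call the exception the \emph{anchor}. Pairs that contain the anchor contribute a linear function of the rest of the set. The remaining pairs contribute on the order of $\int t^{-2\alpha}dt$, which is negligible when $\alpha>1/2$. The proof is in Appendix~\ref{app:half}.

\section{Hardness for Expected Second Largest Value}\label{sec:hard}

Below $1/2$ the remaining pairs dominate. In Densest $k$-Subgraph (D$k$S) we choose $k$ vertices of a graph to maximize the number of induced edges, or their total weight in the weighted version.

\begin{theorem}\label{thm:dks}
Fix $0<\alpha<1/2$. A polynomial time $\beta$-approximation for the second largest value of $\alpha$-decaying variables gives an $O_\alpha(\beta)$-approximation for D$k$S. Conversely, a $\beta$-approximation for weighted D$k$S gives an $O(\beta)$-approximation for the second largest value of arbitrary variables. Both reductions preserve $n$ and $k$.
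\end{theorem}

Unweighted D$k$S has an $O(n^{1/4+\eps})$-approximation \cite{BCC10}. Grouping edges by weight extends it to the weighted version with a loss of $O(\log n)$, and the same reduction shows that the two versions are equivalent up to this factor. Below we also check the first statement directly for weighted graphs, so the equivalence with weighted D$k$S holds up to constants.

On the negative side, D$k$S has no $2^{(\log n)^{1-\eps}}$-approximation unless 3SAT can be solved in time $2^{n^{1-\gamma}}$ for some $\gamma>0$ \cite{Man17}. See \cite{Cut26} for recent work on constant factor NP-hardness. Our first reduction adapts the one in \cite{MNPR20}, whose variables are not $\alpha$-decaying for any $\alpha>0$.

\begin{theorem}\label{thm:fptas}
Unless $\mathrm{P}=\mathrm{NP}$, there is no FPTAS for the second largest value of MHR variables.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:hard}. Finally, recall that a score-based rule assigns each variable a number that depends only on its distribution and on $k$. It then selects the top $k$, with ties broken arbitrarily.

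\begin{observation}\label{obs:score}
No score-based rule has a bounded approximation ratio for the second largest value of regular variables, even for $k=2$.
\end{observation}

\begin{proof}
Fix $M>1$ and let $H=e^{M^2}$. Let $A\equiv1$ and $C\equiv H$, and let $\Pr[B>t]=1/(1+Mt)$ for $t<H$, with $B\le H$. All three have concave revenue curves. Suppose $B$ scores at least as high as $A$. From the pool $\{A,A,B,B\}$ the rule may select $\{B,B\}$, of value at most $1/M$, while $\{A,A\}$ has value $1$. Otherwise, from the pool $\{A,B,C\}$ it selects a pair containing $A$, of value at most $1$. The pair $\{B,C\}$ has value $\ln(1+MH)/M\ge M$.
\end{proof}

\begin{thebibliography}{MNPR20}
\small
\bibitem[BCC+10]{BCC10} A.~Bhaskara, M.~Charikar, E.~Chlamt\'a\v{c}, U.~Feige, A.~Vijayaraghavan. Detecting high log-densities: an $O(n^{1/4})$ approximation for densest $k$-subgraph. STOC 2010.
\bibitem[BGLT23]{BGLT23} X.~Bei, N.~Gravin, P.~Lu, Z.~G.~Tang. Bidder subset selection problem in auction design. SODA 2023.
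\bibitem[BH84]{BH84} A.~D.~Barbour, P.~Hall. On the rate of Poisson convergence. Math.\ Proc.\ Cambridge Philos.\ Soc., 1984.
\bibitem[CD15]{CD15} Y.~Cai, C.~Daskalakis. Extreme value theorems for optimal multidimensional pricing. Games and Economic Behavior, 2015.
\bibitem[CHL+16]{CHL16} W.~Chen, W.~Hu, F.~Li, J.~Li, Y.~Liu, P.~Lu. Combinatorial multi-armed bandit with general reward functions. NIPS 2016.
\bibitem[CK05]{CK05} C.~Chekuri, S.~Khanna. A polynomial time approximation scheme for the multiple knapsack problem. SIAM J.\ Comput., 2005.
\bibitem[Cut26]{Cut26} Constant-factor hardness for densest $k$-subgraph from a weighted cut gap. arXiv:2612.14509, 2026.
\bibitem[DP15]{DP15} C.~Daskalakis, C.~Papadimitriou. Sparse covers for sums of indicators. Probab.\ Theory Related Fields, 2015.
\bibitem[EOS07]{EOS07} B.~Edelman, M.~Ostrovsky, M.~Schwarz. Internet advertising and the generalized second-price auction. American Economic Review, 2007.
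\bibitem[FJ24]{FJ24} Y.~Feng, Y.~Jin. Beyond regularity: simple versus optimal mechanisms, revisited. arXiv preprint, 2024.
\bibitem[GGM10]{GGM10} A.~Goel, S.~Guha, K.~Munagala. How to probe for an extreme value. ACM Trans.\ Algorithms, 2010.
\bibitem[GXZ24]{GXZ24} N.~Gravin, Y.~E.~Xu, R.~Zhou. Bidder selection problem in position auctions: a fast and simple algorithm via Poisson approximation. WWW 2024.
\bibitem[HM85]{HM85} D.~S.~Hochbaum, W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. J.\ ACM, 1985.
\bibitem[KR18]{KR18} J.~Kleinberg, M.~Raghu. Team performance with test scores. ACM Trans.\ Economics and Computation, 2018.
\bibitem[Man17]{Man17} P.~Manurangsi. Almost-polynomial ratio Almost-ETH-hardness of approximating densest $k$-subgraph. arXiv:1611.05991, revised version of a STOC 2017 paper.
\bibitem[MNPR20]{MNPR20} A.~Mehta, U.~Nadav, A.~Psomas, A.~Rubinstein. Hitting the high notes: subset selection for maximizing expected order statistics. NeurIPS 2020. arXiv:2012.07935.
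\bibitem[Sri01]{Sri01} A.~Srinivasan. Distributions on level-sets with applications to approximation algorithms. FOCS 2001.
\bibitem[SS21]{SS21} D.~Segev, S.~Singla. Efficient approximation schemes for stochastic probing and prophet problems. EC 2021.
\bibitem[Var07]{Var07} H.~R.~Varian. Position auctions. Int.\ J.\ Industrial Organization, 2007.
\end{thebibliography}

\appendix

\section{Missing proofs from Section~\ref{sec:ptas}}\label{app:ptas}

\subsection{Proof of Lemma~\ref{lem:tails}}

Write $N=N_S$. Let $0<s\le t$ and $\theta=s/t$. Let $\tilde N$ be a sum of independent Bernoulli variables with odds $\theta r_i(s)$, $i\in S$. Since $r_i(t)\le\theta r_i(s)$, the variable $\tilde N$ stochastically dominates $N(t)$. Also, $\Pr[\tilde N=u]$ is proportional to $\theta^u\Pr[N(s)=u]$. Comparing terms with $u\ge\ell$ to terms with $u\le\ell-j$ gives, for $1\le j\le\ell$,
\begin{equation}\label{eq:tilt}
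p_\ell(t)\Pr[N(s)\le\ell-j]\ \le\ (s/t)^j\,p_\ell(s)\Pr[N(t)\le\ell-j].
\end{equation}
For $j=1$ this says that $X_{(\ell)}$ is $1$-decaying. Its odds are at most $1$ at $\tau_\ell$ and more than $1$ below $\tau_\ell$, which gives (a). Taking $j=1$ and $j=2$ also gives
\begin{align}
t\,p_\ell(t)&\le2s\,p_\ell(s)&&\text{if }\tau_\ell\le s\le t,\label{eq:one}\\
p_\ell(t)&\le2(s/t)^2p_\ell(s)&&\text{if }\ell\ge2\text{ and }\tau_{\ell-1}\le s\le t.\label{eq:two}
\end{align}
For (b), integrate \eqref{eq:two} with $s=\tau_{\ell-1}$ and use $s\,p_\ell(s)\le V_\ell$.

For (c), let $s=\max\{c,\tau_{\ell-1}\}$. By \eqref{eq:one}, $\int_c^sp_\ell\le2c\,p_\ell(c)\ln(s/c)$. By \eqref{eq:two} and \eqref{eq:one}, $\int_s^\infty p_\ell\le2s\,p_\ell(s)\le4c\,p_\ell(c)$. By \eqref{eq:one} again, $V_\ell\ge\int_{\tau_\ell}^cp_\ell\ge\frac12c\,p_\ell(c)\ln(c/\tau_\ell)$. These three bounds give (c).

For (d), use \eqref{eq:scale} and a union bound. If $t<m_{(\ell)}/(4k)$, the $\ell$ variables of largest scale all exceed $t$ with probability more than $1/2$. If $t=2km_{(\ell)}$, then with probability at least $1/2$ only the $\ell-1$ variables of largest scale can exceed $t$. \qed

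\subsection{Proof of Lemma~\ref{lem:chain}}

By \eqref{eq:scale}, all variables of $A_1\cup\dots\cup A_{j-1}$ exceed $c_{i_{j-1}}$ with probability at least $1-\eps$. This event is independent of the variables in $A_j$. When it occurs, the order statistic of rank $h_{j-1}+s$ in the union is at least $\min\{X_{(s)}(A_j),c_{i_{j-1}}\}$. This proves the first statement.

For the second, let $S^*$ be optimal, with scales $m_{(1)}\ge\dots\ge m_{(k)}$. Put
\[
\Gamma=\lceil4k(1+\ln H)/\eps\rceil,\qquad R=\Gamma^{2+1/\eps},\qquad\rho=R^{1/\eps}.
\]
Choose $u\in[0,1)$ uniformly and place \emph{cut points} at $\rho^{u+j}$, $j\in\mathbb Z$. They split $S^*$ by scale into non-empty groups $A_1,A_2,\dots$, in decreasing order. Let $i_j$ be the last index in $A_j$. This is a $\rho$-narrow chain.

Call rank $\ell$ \emph{good} if no cut point lies within a factor $R$ of $m_{(\ell)}$. Each rank is good with probability $1-2\eps$. It therefore suffices to show that a good rank contributes at least $(1-O(\eps))w_\ell V_\ell$ to \eqref{eq:chain}.

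Let $\ell=h_{j-1}+s$ be good, with $1\le s\le|A_j|$. Write $h=h_{j-1}$ and $c=c_{i_{j-1}}$. Let $Y$ be the largest value in the groups after $A_j$, or $0$ if there are none. Then $X_{(\ell)}(S^*)\le\max\{X_{(s)}(A_j),Y\}$, so
\[
\E[\min\{X_{(s)}(A_j),c\}]\ \ge\ V_\ell-\int_c^\infty p_\ell-\E[Y].
\]
By \eqref{eq:scale}, $\E[X_i]\le m_i(1+\ln H)$. The later groups have scales at most $m_{(\ell)}/R$, and $V_\ell\ge m_{(\ell)}/(8k)$. Hence $\E[Y]\le8k^2(1+\ln H)V_\ell/R\le\eps V_\ell$.

If $j=1$, the integral is zero. Otherwise $c=\eps m_{(h)}/(2k)$ and $m_{(h)}\ge R\,m_{(\ell)}$. Lemma~\ref{lem:tails}(d) gives $c/\tau_\ell\ge R/\Gamma^2=\Gamma^{1/\eps}$ and $\tau_{\ell-1}/c\le\tau_h/c\le\Gamma^2$. By Lemma~\ref{lem:tails}(c), the integral is at most $16\eps V_\ell$. \qed

\subsection{Plans and their linear programs}\label{app:plans}

This subsection only assumes that the variables are $1/2$-decaying. We use it again in Appendix~\ref{app:half}.

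\paragraph{Step 1: the grid.}
Fix $a>0$, an integer $T$, and a constant $\eta\in(0,\eps]$. The \emph{grid} consists of the points $a(1+\eps)^j$, $j\ge0$. Let $\T$ be the set of its first $T$ points, and let $b$ be the next one. Write $t^-=t/(1+\eps)$. Since $\Phi_t$ is non-increasing in $t$, every set $S$ satisfies
\begin{equation}\label{eq:grid}
(1+\eps)^{-2}\sum_t\eps t\,\Phi_{t^-}(S)\ \le\ F(S)\ \le\ aW(k)+\sum_t\eps t\,\Phi_t(S),
\end{equation}
where the sums are over the grid. Set
\[
\gamma=\eps/3,\qquad\xi=\gamma/16,\qquad K=64/(\gamma^2\eta),\qquad\delta=(\eta/14)^2,\qquad M=\lceil2K/\delta\rceil .
\]
Because the variables are $1/2$-decaying, $r_i(t^-)\ge(1+\gamma)r_i(t)$.

Let $\B_t=\{i:q_i(t)>1/2\}$. These sets are nested. We have
\[
N_S(t)=|S\cap\B_t|+\Up-\Dn,
\]
where $\Up$ counts the $i\in S\setminus\B_t$ with $X_i>t$, and $\Dn$ counts the $i\in S\cap\B_t$ with $X_i\le t$. For $x\in[0,1]^n$ write $x(A)=\sum_{i\in A}x_i$ and
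\[
\nu^+_t(x)=\sum_{i\notin\B_t}x_iq_i(t),\qquad\nu^-_t(x)=\sum_{i\in\B_t}x_i(1-q_i(t)).
\]

\paragraph{Step 2: types and rounding.}
Call $i$ \emph{medium} at $t$ if $\delta\le q_i(t)\le1-\delta$. The \emph{type} of $i$ records, for each $t\in\T\cup\{a^-\}$, whether $i\in\B_t$ and whether $i$ is medium at $t$. If it is medium, the type also records $q_i(t)$ rounded down to a multiple of $\delta/M$. A variable is medium only on a stretch of $O(\log(1/\delta)/\eps)$ consecutive grid points, and this stretch determines the rest of its type. So only a constant number of types can be medium at a given $t$.

The types, the sets $\B_t$ for $t\in\T\cup\{a^-\}$, and $[n]$ form a laminar family. We round a vector $x\in[0,1]^n$ with $x([n])=k$ as follows. Take a minimal member of the family that contains two fractional coordinates. Move mass between these two at random, preserving their expectations and their sum, until one is integral. Repeat until $x$ is the indicator of a set $S$.

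Each coordinate is a martingale, and each product of two distinct coordinates is a supermartingale. The sum over a member $A$ does not change while $A$ contains two fractional coordinates. Therefore
\begin{equation}\label{eq:round}
\Pr[i\in S]=x_i,\qquad\Pr[i,j\in S]\le x_ix_j\ \ (i\ne j),\qquad\lfloor x(A)\rfloor\le|S\cap A|\le\lceil x(A)\rceil
\end{equation}
for every member $A$. In particular, $\Up$ and $\Dn$ have means $\nu_t^+(x)$ and $\nu_t^-(x)$, and their variances are at most their means.

\paragraph{Step 3: plans.}
A \emph{plan} gives each $t\in\T$ a goal $z_t\ge0$ and one of three labels, with some data. The \emph{polytope} of the plan is the set of $x\in[0,1]^n$ with $x([n])=k$ that satisfy the constraints below. In each case $h_t$ ranges over $\{0,\dots,k\}$, and the plan is discarded if $h_t$ does not exist. We set $w_{k+1}=0$.

\begin{description}[style=unboxed,leftmargin=0cm]
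\item[Dense] Let $h_t$ be the least $h$ with $W(h)\ge z_t$. Let $\psi(q)=q-\xi\min\{q,1-q\}$. The constraint is
\[
\sum_ix_i\,\psi(q_i(t^-))\ge h_t+\gamma K/8.
\]
\item[Sparse] The data are integers $u,d\in[0,\sqrt{2K/\delta}]$, and counts $n_\theta$ with sum at most $M$, one for each type $\theta$ that is medium at $t$. The first constraints are
\begin{equation}\label{eq:sparse}
x(\theta)=n_\theta,\qquad\delta u^2\le U(x)\le\delta(u+1)^2,\qquad\delta d^2\le D(x)\le\delta(d+1)^2,
\end{equation}
where $U(x)=\sum_{i:\,q_i(t)<\delta}x_iq_i(t)$ and $D(x)=\sum_{i:\,q_i(t)>1-\delta}x_i(1-q_i(t))$. With $q_\theta$ the rounded probability of type $\theta$ at $t$, define the sum of independent terms
\[
Z=\mathrm{Poi}(\delta u^2)-\mathrm{Poi}(\delta d^2)+\sum_\theta\big(\mathrm{Bin}(n_\theta,q_\theta)-n_\theta\mathbf 1[\theta\subseteq\B_t]\big).
\]
Let $h_t$ be the least $h$ with $\sum_\ell w_\ell\,(\Pr[h+Z\ge\ell]-\eta/2)^+\ge z_t$. The last constraint is $x(\B_t)\ge h_t$.\footnote{The Poisson laws may be replaced by rational laws within total variation distance $\delta$. The estimate in Claim~\ref{claim:poisson} has room for this.}
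\item[Gap] The data is a number $\nu_t\ge0$. Let $h_t$ be the least $h$ with $W(h)+\nu_tw_{h+1}\ge z_t$. The constraints are
\[
\nu_t\le\nu^+_t(x)\le3\eps,\qquad\nu^-_t(x)\le3\eps,\qquad x(\B_t)\ge h_t.
\]
\end{description}

\begin{claim}\label{claim:poisson}
Suppose $x$ satisfies \eqref{eq:sparse} and is rounded to $S$. On average over $S$, the law of $N_S(t)-|S\cap\B_t|$ given $S$ is within total variation distance $\eta/2$ of the law of $Z$.
\end{claim}

\begin{proof}
A sum of independent Bernoulli variables with means at most $\delta$ is within distance $\delta$ of the Poisson law with the same mean \cite{BH84}. Also, $\mathrm{Poi}(y)$ and $\mathrm{Poi}(y')$ are within distance $|\sqrt y-\sqrt{y'}|$, by their Hellinger distance.

By \eqref{eq:round}, $S$ has exactly $n_\theta$ variables of each medium type. Rounding their probabilities costs at most $M\cdot\delta/M=\delta$. So given $S$, the distance is at most
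\[
3\delta+\big|\sqrt{U(\mathbf 1_S)}-u\sqrt\delta\big|+\big|\sqrt{D(\mathbf 1_S)}-d\sqrt\delta\big|.
\]
By \eqref{eq:round}, $U(\mathbf 1_S)$ has mean $U(x)$ and variance at most $\delta U(x)$. Hence $\E|\sqrt{U(\mathbf 1_S)}-\sqrt{U(x)}|\le\sqrt\delta$. By \eqref{eq:sparse}, $|\sqrt{U(x)}-u\sqrt\delta|\le\sqrt\delta$. The same bounds hold for $D$. The total is at most $3\delta+4\sqrt\delta\le7\sqrt\delta=\eta/2$.
\end{proof}

\paragraph{Step 4: feasible points meet the goals.}

\begin{lemma}\label{lem:sound}
If $x$ lies in the polytope of a plan and is rounded to $S$, then $\E[\Phi_{t^-}(S)]\ge(1-5\eps)z_t$ for every $t\in\T$.
\end{lemma}

\begin{proof}
Probabilities are over both $S$ and the variables.

\emph{Dense.} Evaluate everything at $t^-$, and let $v=\nu^+(x)+\nu^-(x)$. The constraint reads
\[
x(\B)+\nu^+(x)-\nu^-(x)\ge h_t+\xi v+\gamma K/8.
\]
We always have $|S\cap\B|\ge x(\B)-1$. So if $N_S\le h_t-1$, then $\Up-\Dn$ is at least $\xi v+\gamma K/8$ below its mean. Its variance is at most $2v$. By Chebyshev's inequality, this has probability at most
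\[
\frac{2v}{(\xi v+\gamma K/8)^2}\le\frac4{\xi\gamma K}=\eta.
\]
Hence $\E[\Phi_{t^-}(S)]\ge(1-\eta)W(h_t)\ge(1-\eps)z_t$.

In the other two cases $|S\cap\B_t|\ge h_t$ always holds, and it suffices to bound $\Phi_t\le\Phi_{t^-}$ from below.

\emph{Sparse.} Claim~\ref{claim:poisson} gives $\Pr[N_S(t)\ge\ell]\ge(\Pr[h_t+Z\ge\ell]-\eta/2)^+$. So $\E[\Phi_t(S)]\ge z_t$.

\emph{Gap.} First, $\Pr[N_S(t)\ge h_t]\ge\Pr[\Dn=0]\ge1-3\eps$. Second, by inclusion--exclusion and \eqref{eq:round},
\[
\Pr[N_S(t)\ge h_t+1]\ge\Pr[\Up\ge1,\Dn=0]\ge\nu^+-\tfrac12(\nu^+)^2-\nu^+\nu^-\ge(1-5\eps)\nu_t,
\]
where $\nu^\pm=\nu_t^\pm(x)$. So $\E[\Phi_t(S)]\ge(1-5\eps)(W(h_t)+\nu_tw_{h_t+1})$.
\end{proof}

\paragraph{Step 5: every set is feasible for some plan.}

\begin{lemma}\label{lem:complete}
Let $|S^*|=k$ and $t\in\T$, and suppose $z_t\le\sum_\ell w_\ell(p_\ell(t)-\eta)^+$, where $p_\ell$ refers to $S^*$. Then $t$ can be labeled dense or sparse so that $\mathbf 1_{S^*}$ satisfies the constraints at $t$.
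\end{lemma}

\begin{proof}
Let $\mu$ and $\sigma^2$ be the mean and variance of $N_{S^*}(t)$.

Suppose $\sigma^2\ge K$, and label $t$ dense. By Chebyshev's inequality, $p_\ell(t)>\eta$ only if $\ell\le\mu+\sigma/\sqrt\eta$. So $h_t\le\mu+\sigma/\sqrt\eta\le\mu+\gamma\sigma^2/8$. Fix $i\in S^*$ and write $q=q_i(t)$. Then $q_i(t^-)\ge\tilde q:=(1+\gamma)q/(1+\gamma q)$, and
\[
\tilde q\ge q+\tfrac\gamma2q(1-q),\qquad\min\{\tilde q,1-\tilde q\}\le4q(1-q).
\]
Since $\psi$ is increasing, $\psi(q_i(t^-))\ge q+\frac\gamma4q(1-q)$. Summing over $S^*$ gives at least $\mu+\gamma\sigma^2/4\ge h_t+\gamma K/8$.

Suppose $\sigma^2<K$, and label $t$ sparse. Then $S^*$ has at most $M$ medium variables, and $U(\mathbf 1_{S^*}),D(\mathbf 1_{S^*})\le2K$. So we can choose data for which $\mathbf 1_{S^*}$ satisfies \eqref{eq:sparse}. Let $h^*=|S^*\cap\B_t|$. Claim~\ref{claim:poisson} with $x=\mathbf 1_{S^*}$ gives $p_\ell(t)-\eta\le\Pr[h^*+Z\ge\ell]-\eta/2$. Hence $h_t\le h^*$.
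\end{proof}

\paragraph{Step 6: guessing the goals.}
Given a number $\hat F>0$, we only consider goals for which each $\eps t z_t$ is a multiple of $\eps\hat F/T$ and $\sum_{t\in\T}\eps tz_t\le\hat F$. There are $\binom{T/\eps+T}{T}=2^{O_\eps(T)}$ such vectors. For any targets $y_t\ge0$, one of them satisfies
\begin{equation}\label{eq:goals}
z_t\le y_t\ \text{ for all }t\in\T,\qquad\sum_{t\in\T}\eps tz_t\ge\min\Big\{\hat F,\sum_{t\in\T}\eps ty_t\Big\}-\eps\hat F .
\end{equation}
To see this, round the targets down, and lower them further if their total exceeds $\hat F$. The labels and the sparse data take a constant number of bits per threshold.

\subsection{Proof of Lemma~\ref{lem:narrow}}

Let $S^*$ be optimal, and let $p_\ell,\tau_\ell,V_\ell$ refer to $S^*$. Use Appendix~\ref{app:plans} with
\[
a=\eps/(4k),\qquad\Lambda=(2/\eps)^{1+1/\eps},\qquad\eta=\eps^2/\Lambda,
\]
and let $b$ be the first grid point that is at least $2k\rho/\eps$. Then $T=O_\eps(\log k\rho)$. By Lemma~\ref{lem:tails}(d), $a\le\eps\tau_\ell$ and $b\ge\tau_\ell/\eps$ for all $\ell$. In particular $aW(k)\le2\eps F(S^*)$. We guess $\hat F\in[F(S^*),2F(S^*)]$. There are few choices, as $F(S^*)/\max_\ell w_\ell$ lies in $[1/(8k),kH]$. (If all weights vanish, there is nothing to do.)

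\paragraph{Gaps.}
The \emph{gap of rank $\ell$} is the set of $t\in\T$ with $\tau_\ell/\eps<t<\eps\tau_{\ell-1}$, where $\tau_0=\infty$. Different gaps are disjoint. Let $t$ lie in the gap of rank $\ell$. By Lemma~\ref{lem:tails}(a), $N_{S^*}(t)=\ell-1$ with probability at least $1-2\eps$. Put $v=\sum_{i\in S^*}\min\{q_i(t),1-q_i(t)\}$. Then
\[
1-4\eps\le\big|\E(-1)^{N_{S^*}(t)}\big|=\prod_{i\in S^*}|1-2q_i(t)|\le e^{-2v},
\]
so $v\le3\eps$. Thus $N_{S^*}(t)=|S^*\cap\B_t|$ with probability at least $1-3\eps$, which forces $|S^*\cap\B_t|=\ell-1$. It follows that $p_\ell(t)\le\nu^+_t(\mathbf 1_{S^*})$. Since the sets $\B_t$ are nested, $S^*\cap\B_t$ is the same throughout the gap. Hence $\nu_t^+(\mathbf 1_{S^*})$ is non-increasing there.

Suppose the gap has $j+1$ points. Let $\nu_t$ be $\nu_t^+(\mathbf 1_{S^*})$ rounded down to a power of $1+\eps$, or $0$ if $\nu_t^+(\mathbf 1_{S^*})<\eps^2(1+\eps)^{-j}$. This is a monotone sequence of length $j+1$ over $j+O_\eps(1)$ possible values. There are $2^{O_\eps(j+1)}$ such sequences. So all gaps together, including their endpoints, have $2^{O_\eps(T)}$ descriptions.

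Define the targets
\[
y_t=\begin{cases}W(\ell-1)+\nu_tw_\ell&\text{if $t$ is in the gap of rank }\ell,\\ \sum_\ell w_\ell(p_\ell(t)-\eta)^+&\text{if $t\in\T$ is in no gap},\end{cases}
\]
and take goals as in \eqref{eq:goals}. At a point of the gap of rank $\ell$ we have $h_t\le\ell-1$, so $\mathbf 1_{S^*}$ satisfies the gap constraints. Lemma~\ref{lem:complete} handles the other points. Thus $\mathbf 1_{S^*}$ lies in the polytope of one of $2^{O_\eps(T)}$ plans that we can list.

\paragraph{The targets capture almost all of the value.}
Let $\pi_i=w_1\sum_{t\ge b}\eps t\,q_i(t)$, where the sum is over the grid. We claim that
\begin{equation}\label{eq:capture}
\sum_{t\in\T}\eps t\,y_t+\sum_{i\in S^*}\pi_i\ \ge\ (1-O(\eps))F(S^*).
\end{equation}
We compare the left side with the upper bound in \eqref{eq:grid}, one rank $\ell$ at a time. We use $\sum_{t\ge s}\eps t\,p_\ell(t)\le(1+\eps)\int_{s^-}^\infty p_\ell$. For $\ell=1$, the terms $\pi_i$ cover all $t\ge b$ by a union bound. Every other pair $(\ell,t)$ falls into one of the following cases. In each, the total shortfall in the coefficient of $w_\ell$ is $O(\eps)V_\ell$.
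\begin{enumerate}
\item \emph{$\ell\ge2$ and $t\ge\tau_{\ell-1}/\eps$.} These thresholds contribute only $O(\eps)V_\ell$, by Lemma~\ref{lem:tails}(b). They include all $t\ge b$ and all gaps of ranks smaller than $\ell$.
\item \emph{$t$ is in the gap of rank $\ell$.} Rounding loses a factor $1+\eps$. The gap starts at or below $(1+\eps)\tau_\ell/\eps$. So setting small values to zero loses at most $(1+\eps)^{j+2}(\tau_\ell/\eps)\cdot\eps^2(1+\eps)^{-j}=O(\eps)\tau_\ell$.
\item \emph{Otherwise, with $t\le\Lambda\tau_\ell/\eps$.} The coefficient of $w_\ell$ in $y_t$ is at least $p_\ell(t)-\eta$. The loss is at most $(1+\eps)\eta\Lambda\tau_\ell/\eps=O(\eps)\tau_\ell$.
\item \emph{Otherwise.} Now $\ell\ge2$ and $\eps\tau_{\ell-1}\le t<\tau_{\ell-1}/\eps$, and so $\tau_{\ell-1}>\Lambda\tau_\ell$. By Lemma~\ref{lem:tails}(c) with $c=\eps\tau_{\ell-1}/2$, these thresholds contribute at most
\[
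4(1+\eps)V_\ell\,\frac{2+\ln(2/\eps)}{\ln(\eps\Lambda/2)}=O(\eps)V_\ell.
\]
\end{enumerate}
This proves \eqref{eq:capture}.

\paragraph{The algorithm.}
For each $\hat F$ and each plan, maximize $\sum_i\pi_ix_i$ over the polytope and round the solution. Return the best set found.

Consider the plan constructed above. Its optimal solution $x$ has $\sum_i\pi_ix_i\ge\sum_{i\in S^*}\pi_i$. For $t\ge b$, the mean $\nu=\sum_ix_iq_i(t)$ is at most $k\rho/b\le\eps$. By \eqref{eq:round}, $\Pr[N_S(t)\ge1]\ge\nu-\nu^2/2\ge(1-\eps)\nu$. Together with \eqref{eq:grid} and Lemma~\ref{lem:sound}, this gives
\[
\E[F(S)]\ge(1-O(\eps))\Big(\sum_{t\in\T}\eps tz_t+\sum_i\pi_ix_i\Big)\ge(1-O(\eps))F(S^*),
\]
where the last step uses \eqref{eq:goals} and \eqref{eq:capture}. Since $F(S)\le F(S^*)$ always, Markov's inequality applied to $F(S^*)-F(S)$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:half}}\label{app:half}

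Let $S^*$ be optimal and let $\tau=\tau_2$, so that $F(S^*)\ge\tau/2$. As in \eqref{eq:scale}, $1-q_i(t)\le\sqrt{2t}$, and hence $1/32\le\tau\le H$. Let the anchor $i_0\in S^*$ maximize $r_i(\tau)$. Write $r_0=r_{i_0}(\tau)$ and $R=\sum_{i\in S^*\setminus\{i_0\}}r_i(\tau)$.

We first show that $R\le3$. If $r_0=\infty$, then with probability at least $1/2$ no other variable exceeds $\tau$. So $\prod_{i\ne i_0}(1+r_i(\tau))\le2$ and $R\le1$. Otherwise, $\Pr[N_{S^*}(\tau)=2]\le\Pr[N_{S^*}(\tau)\le1]$ reads $\sum_{i<j}r_i(\tau)r_j(\tau)\le1+r_0+R$. The left side is at least $r_0R+(R^2-r_0R)/2=R(r_0+R)/2$, which rules out $R>3$.

Consequently, for $t\ge\tau$,
\[
\nu^*(t):=\sum_{i\in S^*\setminus\{i_0\}}q_i(t)\le3(\tau/t)^\alpha,\qquad p_2(t)\le q_{i_0}(t)\,\nu^*(t)+\nu^*(t)^2 .
\]
Guess $i_0$, a power of two $\hat\tau\in[\tau,2\tau]$, and $\hat F\in[F(S^*),2F(S^*)]$. Use Appendix~\ref{app:plans} with $a=\eps\hat\tau$. Since $2\alpha>1$, there is a constant $T=T(\alpha,\eps)$ for which
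\[
b\ge\hat\tau,\qquad\nu^*(b)\le\eps,\qquad\sum_{t\ge b}\eps t\,\nu^*(t)^2\le\eps\tau.
\]
Let $\eta=a/b$, a constant. Put $y_t=(p_2(t)-\eta)^+$ for $t\in\T$, and $\pi_i=\sum_{t\ge b}\eps t\,q_{i_0}(t)q_i(t)$ for $i\ne i_0$. The upper bound in \eqref{eq:grid} gives
\[
F(S^*)\le a+\eta b+\eps\tau+\sum_{t\in\T}\eps t\,y_t+\sum_{i\in S^*\setminus\{i_0\}}\pi_i .
\]
The first three terms sum to $O(\eps)F(S^*)$.

List the constantly many plans that use only dense and sparse labels. To each polytope add the constraints $x_{i_0}=1$ and $\sum_{i\ne i_0}x_iq_i(b)\le\eps$. Maximize $\sum_{i\ne i_0}\pi_ix_i$ and round. By Lemma~\ref{lem:complete}, $\mathbf 1_{S^*}$ is feasible for a plan whose goals satisfy \eqref{eq:goals}. For $t\ge b$, \eqref{eq:round} gives
\[
\Pr[N_S(t)\ge2]\ge(1-\eps)\,q_{i_0}(t)\sum_{i\ne i_0}x_iq_i(t).
\]
Lemma~\ref{lem:sound} and \eqref{eq:grid} now give $\E[F(S)]\ge(1-O(\eps))F(S^*)$. Repeat a constant number of times and return the best set. \qed

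\section{Proofs missing from Section~\ref{sec:hard}}\label{app:hard}

\subsection{Proof of Theorem~\ref{thm:dks}}

\paragraph{From D$k$S to selection.}
Take a graph on $n$ vertices with edges numbered $e=1,2,\dots$. We may assume that no vertex is isolated. Give edge $e$ a weight $\omega_e$, equal to $1$ in the unweighted case. For a weighted graph we round the weights down to powers of $4$, scale the largest to $1$, and raise those below $n^{-4}$ to the least power of $4$ above $n^{-4}$. The optimum is at least $1$, so this changes approximation ratios by only a constant factor. Let $\omega(S)$ be the weight induced by $S$.

Fix a rational $\alpha'=u/d\in(\alpha,1/2)$. To keep the oracle rational, let $g$ be the piecewise linear interpolant of $t^{-\alpha'}$ at the points $(1+\zeta)^{dj}$, $j\in\mathbb Z$. For a small enough rational $\zeta>0$, the function $t^\alpha g(t)$ is decreasing and $t^{-\alpha'}\le g(t)\le2t^{-\alpha'}$.

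Let $t_e=L^e$, where $L=n^{O_\alpha(1)}$ is a $2d$-th power with $L^{1/2-\alpha'}\ge n^6$. Vertex $i$ gets the variable with odds
\[
r_i(t)=g(t)\cdot\max\big\{\sqrt{\omega_e}\;t_e^{\alpha'-1/2}:\ e\ni i,\ t_e>t\big\},
\]
where an empty maximum is $0$. This variable is $\alpha$-decaying. A common rescaling by $2^{\mathrm{poly}(n)}$ puts the instance in the form of Section~\ref{sec:model}.

\emph{Completeness.} Suppose $e=\{i,j\}\subseteq S$ and $t_e/2<t<t_e$. Then $q_i(t),q_j(t)\ge\frac12\sqrt{\omega_e/t_e}$, so $p_2(t)\ge\omega_e/(4t_e)$. These intervals are disjoint, and therefore $F(S)\ge\omega(S)/8$.

\emph{Soundness.} We have $p_2(t)\le\sum_{i<j\in S}r_i(t)r_j(t)$, and
\[
\int_0^\infty r_ir_j\ \le\ \frac4{1-2\alpha'}\sum_{e\ni i,\ f\ni j}\sqrt{\omega_e\omega_f}\,\Big(\frac{\min\{t_e,t_f\}}{\max\{t_e,t_f\}}\Big)^{1/2-\alpha'} .
\]
A term with $e=f$ occurs only if $e=\{i,j\}$, and it equals $\omega_e$. Over all pairs there are at most $n^4$ other terms, each at most $n^{-6}$. So $F(S)\le\frac4{1-2\alpha'}(\omega(S)+1)$.

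The better of $S$ and a set containing a heaviest edge is therefore an $O_\alpha(\beta)$-approximation.

\paragraph{From selection to D$k$S.}
Let $G(t)$ be the sum of the second through $k$-th largest of $q_1(t),\dots,q_n(t)$. Let $b\ge1$ be the least power of two with $G(b)\le1/2$. Then $G(b/2)>1/2$; for $b=1$ this follows from $m_i\ge1$.

Let $S_0$ consist of the $k$ variables with the largest $q_i(b/2)$. Split them by the parity of their position in this order. In each half the probabilities sum to at least $1/4$. So $F(S_0)\ge\frac b2(1-e^{-1/4})^2\ge b/50$.

Now take any $S$ and any $t\ge b$, and let $i_0\in S$ maximize $q_i(t)$. The other probabilities in $S$ sum to at most $1/2$. For a pair $\{i,j\}\subseteq S$, consider the event that $X_i$ and $X_j$ exceed $t$ and no variable of $S\setminus\{i,j,i_0\}$ does. These events are disjoint, and each has probability at least $q_i(t)q_j(t)/2$. Hence
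\[
\tfrac12\sum_{i<j\in S}q_i(t)q_j(t)\le p_2(t)\le\sum_{i<j\in S}q_i(t)q_j(t).
\]
Give the pair $\{i,j\}$ the weight $\sum_{t\in\{b,2b,4b,\dots\}}t\,q_i(t)q_j(t)$. Then $\omega(S)/4\le F(S)\le b+\omega(S)$ for every $S$. If $S_1$ is a $\beta$-approximation for these weights, then $\opt\le50F(S_0)+4\beta F(S_1)$. \qed

\subsection{Proof of Theorem~\ref{thm:fptas}}

We reduce from \textsc{Clique} with $k\ge3$, on a graph with $n$ vertices and edges numbered $e=1,2,\dots$. Let $\varphi$ be the fourth derivative of $u^7(1-u)^7$ on $[0,1]$, and zero elsewhere. It is twice continuously differentiable and orthogonal to all cubic polynomials. Put $\lambda=n^{-8}$ and $t_e=1-1/(2k)+e\lambda$. For $t\in[0,1]$ define
\[
q_i(t)=1-t+\lambda^3\sum_{e\ni i}\varphi\big((t-t_e)/\lambda\big).
\]
For large $n$, we have $q_i'\le-1/2$ everywhere. On the perturbed intervals $|q_i''|=O(\lambda)$ and $q_i\ge1/(5k)$. So $(\ln q_i)''=q_i''/q_i-(q_i'/q_i)^2<0$, and $X_i$ is MHR. Doubling all values gives the normalization of Section~\ref{sec:model}.

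On $[t_e,t_e+\lambda]$ only the endpoints of $e$ are perturbed, each by $y(t)=\lambda^3\varphi((t-t_e)/\lambda)$. The probability $p_2(t)$ is affine in each $q_i(t)$. It therefore differs from its value for uniform variables by exactly
\[
|e\cap S|\,y(t)A(t)+\mathbf 1[e\subseteq S]\,y(t)^2B(t),
\]
where $A(t)=\Pr[\mathrm{Bin}(k-1,1-t)=1]$ and $B(t)=\Pr[\mathrm{Bin}(k-2,1-t)=0]-\Pr[\mathrm{Bin}(k-2,1-t)=1]$.

We have $|A''''|=O(k^4)$, so orthogonality gives $\int yA=O(\lambda^8k^4)$. Also $|B'|=O(k)$, and $B_0:=B(1-1/(2k))\ge1/4$. So $\int y^2B=\lambda^7\|\varphi\|_2^2\,(B_0+O(kn^2\lambda))$. Let $e(S)$ be the number of edges induced by $S$. Summing over the edges,
\[
F(S)=F_0+\lambda^7\|\varphi\|_2^2B_0\,\big(e(S)+O(n^{-2})\big),
\]
where $F_0\le1$ does not depend on $S$. For $\eps$ a small constant times $\lambda^7$, every $(1-\eps)$-approximate set maximizes $e(S)$. An FPTAS would therefore decide \textsc{Clique} in polynomial time. \qed

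\end{document}
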